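# Computing geodesics in polycyclic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** The geodesic length problem asks whether a given word in a fixed finitely generated group is equal to a word of length at most $m$. Its complexity in polycyclic groups has been open. We prove that it can be NP-complete. In particular, if a polycyclic group contains a direct product of two groups of exponential growth, then every finite generating set can be extended by twelve elements and their inverses so that the problem becomes NP-complete. This happens already in a group of the form $\mathbb Z^4\rtimes\mathbb Z^2$. We also show that one acting direction is not enough: in every finitely generated virtually abelian-by-cyclic group, geodesics can be computed in polynomial time for every finite generating set.

## 1. Introduction

Fix a group $G$ with a finite generating set $S$. Given a word over $S$ and a number $m$, we would like to know whether the word can be rewritten in $G$ using at most $m$ letters. In virtually nilpotent groups, balls have polynomial size, so breadth-first search answers this in polynomial time. For solvable groups of exponential growth, the classical results are negative.

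**Theorem 1.1** (Parry [13]; Myasnikov, Roman'kov, Ushakov and Vershik [11]). *With the standard generators, the geodesic length problem is NP-complete in $(\mathbb Z/2)\wr\mathbb Z^2$ and in free metabelian groups of rank at least two.*

Both proofs mark points of a grid and force a short word to connect them. They need an abelian subgroup of infinite rank, with independent coordinates for different points. On the positive side, Elder [3] gave a linear-time algorithm for solvable Baumslag–Solitar groups, and Diekert and Laun [1] gave a polynomial-time algorithm for $BS(p,q)$ with $p\mid q$. These algorithms also use the standard generators.

Polycyclic groups are not covered by these results. They may grow exponentially, but all their subgroups are finitely generated, so points cannot be marked independently. The complexity of the problem in this class is among the open questions listed by Gryak and Kahrobaei [6].

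The closest earlier result is due to Nikolaev and Ushakov [12]. They prove that in every polycyclic group that is not virtually nilpotent, it is NP-complete to decide whether an element is a subproduct of a given list. There the list is part of the input. In the geodesic length problem, the generators are fixed and may be used in any order.

**Our results.** Our main result (Theorem 2.1) gives a condition on centralizers under which a polycyclic group has generating sets with an NP-complete geodesic length problem. The condition holds for every product of two polycyclic groups of exponential growth (Corollary 2.3).

Our second result (Theorem 2.2) is a polynomial-time algorithm for all finitely generated virtually abelian-by-cyclic groups and all their finite generating sets. It covers $\mathbb Z^d\rtimes\mathbb Z$ for every monodromy matrix, as well as $BS(1,n)$ and $\mathbb Z\wr\mathbb Z$. Together, the two theorems treat all semisimple extensions $\mathbb Z^d\rtimes\mathbb Z^r$ except for one family (Corollary 2.4).

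**Proof techniques.** For hardness, we make a geodesic behave like a run of a two-state machine. The *Tape Lemma* finds three devices in the group:

- a clock, which forces short words to use only our new generators;
- a tape, which forces these generators to spell out a prescribed program;
- an accumulator, in which the program evaluates a subproduct.

The work on the accumulator follows Nikolaev and Ushakov [12]. Hiding states in generators so that they cancel is an idea used by Lohrey and Steinberg [9] for groups with infinitely many ends.

For the algorithm, we view a word as a walk in a graph that looks like a line. The steps of the walk may be rearranged freely, so only their multiplicities matter, as in the flow description of free solvable groups [2, 11]. The *Carry Lemma* shows that the two sides of any cut in this line interact through one of polynomially many values. Dynamic programming then finds a shortest walk.

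## 2. Preliminaries and statement of the main result

**Words and geodesics.** Generating sets are finite and closed under inverses. We write $|g|_S$ for the least length of a word over $S$ that represents $g$. A word of this length is a *geodesic*. The *geodesic length problem* for $(G,S)$ takes a word $w$ and an integer $m$ and asks whether $|w|_S\le m$. The pair $(G,S)$ is fixed, and constants may depend on it.

We put $[x,y]=x^{-1}y^{-1}xy$ and $x^y=y^{-1}xy$. Iterated commutators are left-normed.

**Polycyclic groups.** We use the following facts about a polycyclic group $G$; see [15].

- Every subgroup of $G$ is polycyclic, and hence finitely generated.
- The group $G$ embeds in some $GL_d(\mathbb Z)$. Thus its word problem is in P, and its geodesic length problem is in NP.
- The group $G$ has a largest nilpotent normal subgroup $\operatorname{Fit}(G)$, and $G/\operatorname{Fit}(G)$ is virtually abelian.
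- The group $G$ is virtually torsion-free. It has exponential growth exactly when it is not virtually nilpotent.

Call $t\in G$ *expanding* if no nonzero power of $t$ belongs to $\operatorname{Fit}(G)$.

**The main result.** The following theorem supplies the hard instances.

**Theorem 2.1.** *Let $G$ be a polycyclic group with an expanding element whose centralizer is not virtually nilpotent. For every generating set $S_0$ of $G$, there is a set $X$ of at most twelve elements such that the geodesic length problem for $(G,S_0\cup X\cup X^{-1})$ is NP-complete.*

Its algorithmic counterpart does not require the group to be polycyclic.

**Theorem 2.2.** *Let $G$ be a finitely generated virtually abelian-by-cyclic group, and let $S$ be any generating set. There is a polynomial-time algorithm that, given a word over $S$, returns a geodesic representing the same element.*

**Corollary 2.3.** *The conclusion of Theorem 2.1 holds for every polycyclic group $G$ containing a direct product $G_1\times G_2$ of two groups of exponential growth.*

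*Proof.* The group $G_2/\operatorname{Fit}(G_2)$ is finitely generated, infinite and virtually abelian. So some $t\in G_2$ has infinite order in it. Since $\operatorname{Fit}(G)\cap G_2\subseteq\operatorname{Fit}(G_2)$, the element $t$ is expanding in $G$. Its centralizer contains $G_1$. ∎

For an example, let $\Gamma=\mathbb Z^2\rtimes\mathbb Z$, with action given by $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Every generating set of $\Gamma\times\Gamma$ is contained in one for which the problem is NP-complete. It is also contained in a set $S_1\times S_2$, where each $S_i$ generates $\Gamma$ and contains the identity. The length of $(g_1,g_2)$ is then $\max(|g_1|_{S_1},|g_2|_{S_2})$, which is computable in polynomial time by Theorem 2.2. Hence this group has an increasing sequence of generating sets for which the problem is alternately in P and NP-complete.

**Corollary 2.4.** *Let $G=\mathbb Z^d\rtimes\mathbb Z^r$, and suppose that $\mathbb Q^d$ is a direct sum of irreducible $\mathbb Z^r$-modules $V_1,\ldots,V_k$. Let $\rho$ and $\rho_i$ be the ranks of the images of $\mathbb Z^r$ in $GL(\mathbb Q^d)$ and $GL(V_i)$.*

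1. *If $\rho\le1$, the geodesic length problem is in P for every generating set.*
2. *If $0<\rho_i<\rho$ for some $i$, it is NP-complete for some generating set.*

*Proof.* In the first case, $\mathbb Z^d$ and the kernel of the action generate an abelian normal subgroup with virtually cyclic quotient. Apply Theorem 2.2.

In the second case, some $t\in\mathbb Z^r$ acts trivially on $V_i$ and with infinite order on $\mathbb Q^d$. All elements of $\mathbb Z^r$ act diagonalizably over $\mathbb C$, so no nonzero power of $t$ acts unipotently. Elements of $\operatorname{Fit}(G)$ do act unipotently, because $\mathbb Z^d\subseteq \operatorname{Fit}(G)$. Thus $t$ is expanding.

The centralizer of $t$ contains $(V_i\cap\mathbb Z^d)\rtimes\mathbb Z^r$. Since $\rho_i>0$, some element has no unipotent nonzero power on $V_i$, so this group is not virtually nilpotent. Apply Theorem 2.1. ∎

**Structure of the paper.** Sections 3–5 prove Theorem 2.1. Section 3 states the Tape Lemma, Section 4 encodes an NP-complete problem in the accumulator, and Section 5 constructs the generators. Section 6 proves Theorem 2.2 from the Carry Lemma. The two named lemmas are proved in Sections 7 and 8, and Section 9 lists what remains open.

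## 3. Tapes

The next lemma collects everything that the reduction needs from the group. Informally, $t$ advances the tape and $a$ writes on it. The element $s$ moves along the accumulator and $b$ writes there. Moving along the accumulator may rescale the tape, but advancing the tape leaves the accumulator unchanged.

**Lemma 3.1** (Tape Lemma). *Let $G$ be as in Theorem 2.1. There are a normal subgroup $G_0$ of finite index, a nilpotent subgroup $B\le G_0$, and elements $a,s,t\in G_0$ and $b\in B$ with the following properties.*

- **(T1)** *The element $t$ commutes with $s$ and with all elements of $B$. The element $s$ normalizes $B$.*

- **(T2)** *There are a homomorphism $\psi\colon B\to(\mathbb C,+)$ and a number $\mu$ with $|\mu|>1$ such that $\psi(b)=1$ and $\psi(sxs^{-1})=\mu\psi(x)$ for all $x\in B$.*

- **(T3)** *Put $a_{i,j}=s^it^jat^{-j}s^{-i}$ for $i,j\in\mathbb Z$, and let $A$ be the subgroup generated by these elements. Then $A$ and $B$ commute elementwise. There is a homomorphism $\varphi\colon A\to(\mathbb C,+)$ with $\varphi(a_{i,j})=\nu^i\lambda^j$, for some $\nu\ne0$ and $0<|\lambda|<1$.*

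- **(T4)** *There is a homomorphism $\chi\colon G_0\to\mathbb Z$ with $\chi(t)>0$ such that, for every $r\in G$, the homomorphism $\chi_r(x)=\chi(rxr^{-1})$ satisfies*
$$\chi_r(a)=\chi_r(b)=0,\qquad |\chi_r(t)|\le\chi(t).$$
*If $|\chi_r(t)|=\chi(t)$, then also $\chi_r(s)=0$.*

Two consequences will be useful. Taking $r=1$ in (T4) gives $\chi(s)=0$. Also, (T3) gives $\varphi(txt^{-1})=\lambda\varphi(x)$ for all $x\in A$. Therefore
$$\varphi(x)=0\quad\text{whenever }x\in A\text{ commutes with }t.\tag{1}$$

We postpone the proof to Section 7 and fix these objects until the end of Section 5.

## 4. Using the Tape Lemma

A word over $\{b,b^{-1},s,s^{-1}\}$ is *balanced* if the exponents of $s$ sum to zero. By (T1), a balanced word represents an element of $B$.

We reduce from Exact Cover, which is NP-complete [8]. Its input consists of sets $E_1,\ldots,E_k\subseteq\{1,\ldots,n\}$, and it asks whether some subfamily covers every element exactly once. The next lemma is a form of the theorem of Nikolaev and Ushakov [12]. We give a proof because we need all the words to be balanced.

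**Lemma 4.1.** *Given an instance of Exact Cover, one can compute in polynomial time balanced words $w_1,\ldots,w_\ell,w$ such that the instance has a solution if and only if*
$$w=w_1^{z_1}\cdots w_\ell^{z_\ell}\quad\text{in }G\text{ for some }z_1,\ldots,z_\ell\in\{0,1\}.\tag{2}$$

*Proof.* Assume $k,n\ge1$. Fix a constant $L_0$ with $|\mu|^{L_0}\ge3$, and put $L=L_0k$. Then $|\mu|^L\ge k+2$. Define
$$b_j=s^{jL}bs^{-jL},\qquad w=b_1\cdots b_n,\qquad w_i=\prod_{j\in E_i}b_j\quad(1\le i\le k),$$
with factors in increasing order of $j$.

The remaining words correct the order of the factors. Let $c$ be the nilpotency class of $B$. Let $\mathcal C$ list all commutators $[b_{j_1},\ldots,b_{j_h}]$ with $2\le h\le c$. Take $w_{k+1},\ldots,w_\ell$ to be the list $\mathcal C$ repeated $n^2(n+1)^c$ times. Since $c$ is constant, the construction takes polynomial time.

Suppose that (2) holds. Let $n_j$ be the number of indices $i\le k$ with $z_i=1$ and $j\in E_i$. The homomorphism $\psi$ vanishes on commutators, so
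$$\sum_{j=1}^n(n_j-1)\mu^{jL}=0.$$
If $j$ were the largest index with $n_j\ne1$, its term would have modulus at least $|\mu|^{jL}$. The earlier terms have total modulus at most $k|\mu|^{jL}/(|\mu|^L-1)$, which is smaller. Hence all $n_j$ equal one, and we have an exact cover.

For the converse, we need the following estimate.

**Claim 4.2.** *If $u$ is the product of $b_1,\ldots,b_n$ in any order, then $u^{-1}w$ is a product of at most $n^2(n+1)^c$ members of $\mathcal C$.*

*Proof.* We pass from $w$ to $u$ by at most $n^2$ swaps of adjacent factors. Each swap has the form
$$v'\,b_ib_j\,v=v'\,b_jb_i\,v\cdot[b_i,b_j]^v,$$
where $v$ has at most $n$ factors. Expand $[b_i,b_j]^v$ by repeatedly using $x^y=x[x,y]$. This gives one iterated commutator for each subsequence of the factors of $v$. Commutators of weight greater than $c$ are trivial, so at most $(n+1)^c$ remain. ⌟

An exact cover selects words among $w_1,\ldots,w_k$ whose product is such an element $u$. By Claim 4.2, we can complete it to $w$ by selecting at most one word from each copy of $\mathcal C$. ∎

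## 5. Constructing the generating set

**The generators.** Let $\Delta=\{\#,b,b^{-1},s,s^{-1}\}$ be an alphabet of five formal letters. Fix a bijection $\kappa\colon\Delta\to\{0,3,6,9,12\}$.

A *transition* is a triple $\tau=(q,\sigma,q')\in\{0,1\}\times\Delta\times\{0,1\}$ with $q=q'$ or $\sigma=\#$. There are twelve transitions. The *output* of $\tau$ is
$$
o(\tau)=\begin{cases}
\sigma&\text{if }\sigma\in\{s,s^{-1}\},\\
\sigma^q&\text{if }\sigma\in\{b,b^{-1}\},\\
1&\text{if }\sigma=\#.
\end{cases}
$$
Thus state $1$ executes every instruction, while state $0$ executes only the moves.

Choose a set $R$ of coset representatives for $G_0$ in $G$, with $1\in R$. Choose a positive integer $p$ such that:

- **(P1)** $|\lambda|^p\max(|\nu|,|\nu|^{-1})\le1/28$;
- **(P2)** $p\ge|\chi_r(s)|$ for all $r\in R$;
- **(P3)** $p>|\chi(rx r'^{-1})|$ whenever $r,r'\in R$, $x\in S_0$ and $rxr'^{-1}\in G_0$.

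For each transition $\tau=(q,\sigma,q')$, put
$$x_\tau=a^{\kappa(\sigma)-q}\,o(\tau)\,t^p\,a^{q'}.$$
Let $X$ be the set of these elements, and let $S=S_0\cup X\cup X^{-1}$. Every element of $X$ has $\chi$-value $\Lambda=p\chi(t)$.

We first check that the clock excludes all other generators.

**Lemma 5.1.** *Suppose that $y\in G_0$ and $\chi(y)=m\Lambda$, where $m\ge1$. Every word over $S$ of length at most $m$ representing $y$ consists of exactly $m$ elements of $X$.*

*Proof.* Let $y=y_1\cdots y_h$ with $y_i\in S$ and $h\le m$. Let $r_i\in R$ represent the coset $G_0y_1\cdots y_i$. Then $r_0=r_h=1$, and
$$m\Lambda=\sum_{i=1}^h\chi(r_{i-1}y_ir_i^{-1}).$$

If $y_i\in S_0$, its summand is less than $\Lambda$ by (P3). Otherwise $y_i\in X\cup X^{-1}\subseteq G_0$, so $r_i=r_{i-1}=:r$. Its summand is then
$$\pm\bigl(e\chi_r(s)+p\chi_r(t)\bigr),\qquad e\in\{-1,0,1\}.$$
If $|\chi_r(t)|=\chi(t)$, this has modulus $\Lambda$ by (T4). Otherwise its modulus is at most $p+p(\chi(t)-1)=\Lambda$ by (P2).

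Consequently $h=m$ and every summand equals $\Lambda$. No letter belongs to $S_0$, so all $r_i$ equal $1$. A letter from $X^{-1}$ would now contribute $-\Lambda$, so all letters belong to $X$. ∎

**Reading a program.** Consider any sequence of transitions $\tau_i=(q_i,\sigma_i,q_i')$, for $1\le i\le m$. Put $q'_0=0$ and define its *digits* by
$$d_i=\kappa(\sigma_i)+q'_{i-1}-q_i\quad(1\le i\le m),\qquad d_{m+1}=q'_m.$$
Let $e_i$ be the exponent sum of $s$ in $\sigma_1\cdots\sigma_{i-1}$, and put $o=o(\tau_1)\cdots o(\tau_m)$. Then
$$x_{\tau_1}\cdots x_{\tau_m}=\alpha\,o\,t^{pm},\qquad\text{where}\quad\alpha=\prod_{i=1}^{m+1}a_{e_i,\,p(i-1)}^{\,d_i}.\tag{3}$$

To see this, let $u_i=o(\tau_1)t^p\cdots o(\tau_{i-1})t^p$. The left side of (3) equals
$$\left(\prod_{i=1}^{m+1}u_ia^{d_i}u_i^{-1}\right)u_{m+1}.$$
By (T1), we have $u_i\in Bs^{e_i}t^{p(i-1)}$ and $u_{m+1}=ot^{pm}$. Since $B$ commutes with $A$, formula (3) follows.

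The sequence is a *run* on a word $\pi=\pi_1\cdots\pi_m\in\Delta^*$ if $\sigma_i=\pi_i$ and $q_i=q'_{i-1}$ for all $i$, and $q'_m=0$. The values of $\kappa$ are distinct multiples of three. Hence the sequence is a run on $\pi$ exactly when its digits are
$$\kappa(\pi_1),\ldots,\kappa(\pi_m),0.$$
All runs on $\pi$ therefore give the same element $\alpha$ in (3). Denote it by $\alpha_\pi$.

**Lemma 5.2.** *Let $\pi\in\Delta^m$, and suppose that $x_{\tau_1}\cdots x_{\tau_m}=\alpha_\pi g t^{pm}$, where $g$ commutes with $t$. Then $\tau_1,\ldots,\tau_m$ is a run on $\pi$, and its output $o$ equals $g$.*

*Proof.* By (3), we have $\alpha_\pi^{-1}\alpha=go^{-1}$. This element belongs to $A$ and commutes with $t$. By (1), $\varphi(\alpha)=\varphi(\alpha_\pi)$. Writing $d_i^*,e_i^*$ for the digits and exponents of a run on $\pi$, we obtain
$$\sum_{i=1}^{m+1}d_i\nu^{e_i}\lambda^{p(i-1)}
=\sum_{i=1}^{m+1}d_i^*\nu^{e_i^*}\lambda^{p(i-1)}.$$

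Suppose that $i$ is the first index with $d_i\ne d_i^*$. For $j<i$, the equality $d_j=d_j^*$ implies $\sigma_j=\pi_j$. Hence $e_j=e_j^*$ for all $j\le i$.

Cancel the terms before index $i$ and divide by $\nu^{e_i}\lambda^{p(i-1)}$. All digits have modulus at most $13$, and consecutive exponents differ by at most one. By (P1),
$$1\le|d_i-d_i^*|\le26\sum_{j\ge1}28^{-j}=\frac{26}{27},$$
a contradiction. Thus the sequence is a run on $\pi$. It follows that $\alpha=\alpha_\pi$ and $o=g$. ∎

**Proving the main result.** It remains to use the words from Section 4 as the program.

*Proof of Theorem 2.1.* Membership in NP was noted in Section 2. Given an instance of Exact Cover, compute the words of Lemma 4.1 and put
$$\pi=\#\,w_1\,\#\,w_2\,\#\cdots\#\,w_\ell\,\#,\qquad m=|\pi|,\qquad y=\alpha_\pi wt^{pm}.$$

The state can change only at $\#$. A run on $\pi$ therefore amounts to choosing a state $z_i\in\{0,1\}$ for each block $w_i$. The block contributes $w_i$ to the output if $z_i=1$. It contributes $1$ if $z_i=0$, because $w_i$ is balanced. The output of the run is thus $w_1^{z_1}\cdots w_\ell^{z_\ell}$.

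In particular, the run that stays in state $0$ has value $\alpha_\pi t^{pm}$. Since $w$ commutes with $t$, appending $w$ to this run gives a word for $y$. We can write this word over $S$ in polynomial time.

If (2) holds, the corresponding run has value $y$, so $|y|_S\le m$.

Conversely, suppose that $|y|_S\le m$. We have $\chi(y)=m\Lambda$, so Lemma 5.1 expresses $y$ as a product of exactly $m$ elements of $X$. By Lemma 5.2, they form a run on $\pi$ with output $w$. Hence (2) holds.

By Lemma 4.1, the instance of Exact Cover has a solution exactly when $|y|_S\le m$. ∎

## 6. Finding geodesics in polynomial time

We now prove Theorem 2.2. The notation of the previous three sections is no longer in use.

Assume that $G$ is infinite. It has a finite-index subgroup $G_0=M\rtimes\langle t\rangle$, with $M$ abelian and $t$ of infinite order. Indeed, an infinite cyclic extension splits, and otherwise $G$ is virtually $\mathbb Z^d$ for some $d\ge1$.

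**Words as flows.** Choose right coset representatives $R$ for $G_0$, with $1\in R$. Every element of $G$ is uniquely of the form $ut^hr$, with $u\in M$, $h\in\mathbb Z$ and $r\in R$. For $r\in R$ and $x\in S$, write
$$rx=u_{r,x}\,t^{\delta(r,x)}r'.$$
Let $D\ge1$ bound all the numbers $|\delta(r,x)|$.

Form a directed multigraph on $\mathbb Z\times R$. For each $h,r,x$, it has an arc from $(h,r)$ to $(h+\delta(r,x),r')$. This arc has *height* $h$ and *label* $t^hu_{r,x}t^{-h}\in M$.

Words over $S$ correspond to walks starting at $v_0=(0,1)$. A walk ending at $(h,r)$ represents $ut^hr$, where $u$ is the sum of its labels in $M$.

Let $\Phi$ be the group of finitely supported integer functions on arcs. It is a free $\mathbb Z[t^{\pm1}]$-module of finite rank, where $t$ shifts heights by one. Let $K$ be the kernel of the module homomorphism $\Phi\to M$ that sums labels.

For a word $w$, let $f_w\in\Phi$ count the traversals of each arc. Two words $w,w'$ represent the same element exactly when their walks have the same endpoint and $f_w-f_{w'}\in K$.

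For $f\in\Phi$, write $f_h$ and $f_{\le h}$ for its restrictions to the indicated heights. The next lemma replaces membership in $K$ by local conditions. It plays the same role as bounded carries in the normalization of numeration systems [4].

**Lemma 6.1** (Carry Lemma). *There are a constant $c\ge1$ and a nondecreasing polynomial $Q$ with the following property. Suppose that $\eta\in K$ has $\|\eta\|_1\le\ell$ and is supported on at most $\ell$ consecutive heights. For every $h\in\mathbb Z$, there is $\gamma_h\in\Phi$, supported on heights $h+1,\ldots,h+c$, such that*
$$\eta_{\le h}-\gamma_h\in K,\qquad\|\gamma_h\|_1\le Q(\ell).$$

The proof is in Section 8.

*Proof of Theorem 2.2.* Let the input word $w$ have length $n\ge1$, and let its walk end at $v_1$. Every walk from $v_0$ of length at most $n$ stays at heights in $I=\{-Dn,\ldots,Dn\}$. Put $\ell=2Dn+1$.

We search for the following data:

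- functions $f,g\in\Phi$ supported on heights in $I$, with values in $\{0,\ldots,n\}$ and $\{0,\ldots,n^2\}$ respectively;
- for each $h\in I$, a vector $\gamma_h$ supported on heights $h+1,\ldots,h+c$, with $\|\gamma_h\|_1\le Q(\ell)$.

We fix $\gamma_{-Dn-1}=\gamma_{Dn}=0$. Write $\operatorname{in}$ and $\operatorname{out}$ for sums over entering and leaving arcs. The conditions are:

- **(C1)** $\operatorname{out}_f(v)-\operatorname{in}_f(v)=\mathbf 1_{v=v_0}-\mathbf 1_{v=v_1}$ for every vertex $v$;
- **(C2)** $g\le nf$ on every arc, and $\operatorname{in}_g(v)-\operatorname{out}_g(v)=\operatorname{in}_f(v)$ for every $v\ne v_0$;
- **(C3)** $\gamma_{h-1}+(f-f_w)_h-\gamma_h\in K$ for every $h\in I$.

Condition (C2) is the usual certificate of connectivity by an auxiliary flow [5].

**Claim 6.2.** *The minimum of $\|f\|_1$ over all solutions is $|w|_S$. Any solution can be converted in polynomial time into a word of length $\|f\|_1$ equal to $w$ in $G$.*

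*Proof.* Let $w'$ be a geodesic for $w$. Put $f=f_{w'}$, and let $g$ be the sum of $f_u$ over all nonempty prefixes $u$ of $w'$. These functions satisfy the stated bounds and (C1). Exactly $\operatorname{in}_f(v)$ of these prefixes end at $v$, which gives (C2).

The vector $\eta=f-f_w$ belongs to $K$, has norm at most $2n\le\ell$, and is supported on $I$. Take the vectors $\gamma_h$ from the Carry Lemma, using zero at the two ends. Subtracting its conclusions for $h-1$ and $h$ gives (C3).

Conversely, take any solution. Let $U$ be the set of vertices not reachable from $v_0$ along arcs with $f>0$. No such arc enters $U$ from outside, so no $g$-flow enters $U$ from outside either. Summing (C2) over $U$ shows that $\operatorname{in}_f$ vanishes on $U$. By (C1), $\operatorname{out}_f$ vanishes there too.

Thus all arcs with $f>0$ are reachable from $v_0$. By (C1) and Euler's theorem, there is a walk from $v_0$ to $v_1$ using each arc exactly as often as $f$ prescribes. It can be found in polynomial time. Summing (C3) over $I$ gives $f-f_w\in K$, so this walk represents $w$. ⌟

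It remains to minimize $\|f\|_1$. At each height, the triple $(f_h,g_h,\gamma_h)$ has a constant number of integer coordinates, each polynomially bounded. Every condition involves at most $2D+1$ consecutive heights.

Each condition can also be tested in polynomial time. For (C3), shifting by $t^{-h}$ leaves a membership test in a fixed subgroup of a fixed free abelian group. This subgroup consists of the elements of $K$ supported on heights $0,\ldots,c$.

We therefore obtain a shortest-path problem in a layered graph of polynomial size. Its nodes are assignments to $2D+1$ consecutive heights, and its edges join compatible assignments that satisfy the conditions. An edge is charged the sum of $f$ at the newly added height. A shortest path gives an optimal solution, and Claim 6.2 turns it into a geodesic. ∎

## 7. Proof of the Tape Lemma

We first relate eigenvalues to nilpotency. We then construct the accumulator and the clock, and finally the tape.

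### 7.1. Eigenvalues

We use Hall's criterion: if $L$ is a nilpotent normal subgroup of $H$ and $H/[L,L]$ is nilpotent, then $H$ is nilpotent [14, 5.2.10].

**Lemma 7.1.** *Let $H$ be polycyclic, and let $L$ be a nilpotent normal subgroup with $H/L$ abelian. Suppose that $h_1,\ldots,h_r$ generate $H$ modulo $L$, and that all their eigenvalues on $(L/[L,L])\otimes\mathbb C$ have modulus one. Then $\langle L,h_1^k,\ldots,h_r^k\rangle$ is nilpotent for some $k\ge1$. In particular, $H$ is virtually nilpotent.*

*Proof.* The eigenvalues are algebraic integers whose conjugates all have modulus one. By Kronecker's theorem, they are roots of unity. Choose $k$ so that each $h_i^k$ acts trivially on the torsion subgroup of $L/[L,L]$ and unipotently modulo that subgroup.

The operators $h_i^k-1$ are then commuting nilpotent endomorphisms of $L/[L,L]$. Hence $\langle L,h_1^k,\ldots,h_r^k\rangle/[L,L]$ is nilpotent, and Hall's criterion applies. ∎

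Let $G$ be as in Theorem 2.1. By the facts in Section 2, we can choose a torsion-free normal subgroup $G_0$ of finite index such that $G_0/N$ is free abelian, where $N=G_0\cap\operatorname{Fit}(G)$.

Let $t$ be the given expanding element. Replacing it by a positive power, we may assume that $t\in G_0$. It remains expanding, and its centralizer can only grow.

**Claim 7.2.** *Conjugation by $t$ has an eigenvalue of modulus different from one on $(N/[N,N])\otimes\mathbb C$.*

*Proof.* Otherwise, Lemma 7.1 shows that some $\langle N,t^k\rangle$ with $k\ge1$ is nilpotent. This subgroup is normal in $G_0$, because $G_0/N$ is abelian. So it lies in $\operatorname{Fit}(G_0)$. The latter is nilpotent and normal in $G$, which gives $t^k\in\operatorname{Fit}(G)$, a contradiction. ⌟

Call this eigenvalue $\lambda$. Replacing $t$ by its inverse if necessary, assume that $|\lambda|<1$.

### 7.2. The accumulator and the clock

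Let $H$ be the centralizer of $t$ in $G_0$, and put $B=H\cap N$. The group $H$ is not virtually nilpotent, since it has finite index in the centralizer of $t$ in $G$. Its subgroup $B$ is nilpotent and normal, with abelian quotient.

By Lemma 7.1, some $s_0\in H$ has an eigenvalue $\mu_0$ of modulus different from one on $(B/[B,B])\otimes\mathbb C$. After inverting $s_0$ if necessary, we have $|\mu_0|>1$. An eigenvector in the dual space gives a nonzero homomorphism $\psi\colon B\to\mathbb C$ with
$$\psi(s_0xs_0^{-1})=\mu_0\psi(x).$$
Choose $b\in B$ outside its kernel, and scale so that $\psi(b)=1$.

The finite group $G/G_0$ acts on the lattice $G_0/N$ by conjugation. Summing the translates of a standard inner product gives an invariant, positive definite, integer-valued inner product $\langle\cdot,\cdot\rangle$. We write $\bar x$ for the image of $x\in G_0$ in this lattice. Since $t$ is expanding, $\bar t\ne0$. Define
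$$s=s_0^{\langle\bar t,\bar t\rangle}\,t^{-\langle\bar s_0,\bar t\rangle},\qquad\chi(x)=\langle\bar x,\bar t\rangle.$$

We have $s\in H$, so (T1) holds. Since $t$ centralizes $B$, property (T2) holds with $\mu=\mu_0^{\langle\bar t,\bar t\rangle}$.

For $r\in G$, we have $\chi_r(x)=\langle r\cdot\bar x,\bar t\rangle$, which vanishes on $N$. The Cauchy–Schwarz inequality gives $|\chi_r(t)|\le\chi(t)$, with equality only if $r\cdot\bar t=\pm\bar t$. In that case,
$$\chi_r(s)=\pm\langle r\cdot\bar s,r\cdot\bar t\rangle=\pm\langle\bar s,\bar t\rangle=0.$$
Thus (T4) holds for any choice of $a\in N$.

### 7.3. The tape

We use the Mal'cev correspondence [15, Chapter 6]. Since $N$ is finitely generated, torsion-free and nilpotent, there are a finite-dimensional nilpotent Lie algebra $\mathfrak n$ over $\mathbb Q$ and an injection $\log\colon N\to\mathfrak n$ with these properties:

- Multiplication in $N$ is given by the Baker–Campbell–Hausdorff formula.
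- Every element of $\mathfrak n$ has a nonzero integer multiple in $\log N$.
- Every automorphism of $N$ induces a unique automorphism of $\mathfrak n$ compatible with $\log$.
- The map $\log$ identifies $(N/[N,N])\otimes\mathbb Q$ with $\mathfrak n/[\mathfrak n,\mathfrak n]$.

Let $T$ and $T'$ be the commuting automorphisms induced by conjugation by $t$ and $s$. Then $\lambda$ is an eigenvalue of $T$. Let $P$ be its minimal polynomial over $\mathbb Q$, and put $U=\ker P(T)\ne0$.

Write $\mathfrak n=\mathfrak n^1\supseteq\mathfrak n^2\supseteq\cdots$ for the lower central series. Let $i$ be the largest index for which
$$W=U\cap\mathfrak n^i$$
is nonzero. The space $W$ is invariant under $T$, $T'$ and their inverses.

**Claim 7.3.** *For every $x\in B$, we have $[\log x,W]=0$.*

*Proof.* Since $x$ commutes with $t$, the vector $\log x$ is fixed by $T$. Hence the map $v\mapsto[\log x,v]$ commutes with $T$ and preserves $U$. It sends $\mathfrak n^i$ into $\mathfrak n^{i+1}$. Thus it sends $W$ into $U\cap\mathfrak n^{i+1}=0$. ⌟

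The polynomial $P$ is irreducible and annihilates $T$ on $W$. Hence $\lambda$ is an eigenvalue of $T$ on $W\otimes\mathbb C$. Its eigenspace in the dual is invariant under $T'$. We can therefore choose a nonzero $\mathbb Q$-linear map $\theta\colon W\to\mathbb C$ with
$$\theta T=\lambda\theta,\qquad\theta T'=\nu\theta$$
for some $\nu\ne0$. Choose $a\in N$ with $\log a\in W$ and $\theta(\log a)\ne0$. Scale $\theta$ so that this value is one.

Every conjugate $a_{j,h}$ has logarithm $T'^jT^h\log a\in W$. By Claim 7.3 and the Baker–Campbell–Hausdorff formula, it commutes with $B$. So the group $A$ generated by these conjugates commutes with $B$.

Finally, $[\mathfrak n^i,\mathfrak n^i]\subseteq\mathfrak n^{i+1}$. The same formula shows that $x\mapsto\log x+\mathfrak n^{i+1}$ is a homomorphism from $A$ to
$$(W+\mathfrak n^{i+1})/\mathfrak n^{i+1}\cong W.$$
Composing it with $\theta$ gives a homomorphism $\varphi$ with $\varphi(a_{j,h})=\nu^j\lambda^h$. This proves (T3), and with it the Tape Lemma. ∎

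## 8. Proof of the Carry Lemma

We return to the notation of Section 6. If $\eta_{\le h}$ is zero or equals $\eta$, take $\gamma_h=0$. Otherwise, shift heights so that $h=0$. Then $\eta$ is supported on $[-\ell,\ell]$.

We first find a carry with the required support, and then reduce its norm.

**Bounding the support.** The ring $\mathbb Z[t^{\pm1}]$ is Noetherian, so $K$ is a finitely generated module. Choose generators $k_1,\ldots,k_r$ supported on heights $0,\ldots,c$, where $c\ge1$.

Write $\eta$ as an integer combination of the vectors $t^ik_j$. Let $\eta'$ collect the terms with $i\le0$, and let $\eta''$ collect the others. Put
$$\gamma=\eta_{\le0}-\eta'=\eta''-\eta_{>0}.$$
The first expression is supported on heights at most $c$, and the second on heights at least $1$. Thus $\gamma$ is supported on $1,\ldots,c$. Moreover, $\eta_{\le0}-\gamma=\eta'\in K$.

**Bounding the norm.** The space $V=(\Phi/K)\otimes_{\mathbb Z}\mathbb C$ is a finitely generated module over the principal ideal domain $\mathbb C[t^{\pm1}]$. It is therefore a finite direct sum of copies of $\mathbb C[t^{\pm1}]$ and of modules
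$$\mathbb C[t^{\pm1}]/(t-\zeta)^k,\qquad\zeta\ne0.$$
Give each free summand the $\ell^1$ norm on coefficients, and fix any norm on each remaining summand. Give $V$ the sum of these norms.

Let $z$ be the image of $\gamma$ in $V$. It is the image both of $\eta_{\le0}$ and of $-\eta_{>0}$.

**Claim 8.1.** *The norm of $z$ is bounded by a fixed polynomial in $\ell$.*

*Proof.* Using $\eta_{\le0}$, we can express $z$ as a sum of at most $\ell$ terms $\pm t^{-i}v$, where $0\le i\le\ell$ and $v$ belongs to a fixed finite set. Using $\eta_{>0}$, we get such an expression with terms $\pm t^iv$.

On a free summand, $t$ is an isometry, so the component of $z$ has norm $O(\ell)$.

On a summand with $|\zeta|\ge1$, the Jordan form gives $\|t^{-i}\|=O((i+1)^{k-1})$. The first expression bounds the component by $O(\ell^k)$.

On a summand with $|\zeta|<1$, the positive powers of $t$ are uniformly bounded. The second expression bounds the component by $O(\ell)$. ⌟

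Let $\Phi_c$ be the free abelian group of vectors supported on heights $1,\ldots,c$. Put $K_0=K\cap\Phi_c$, and let $K_1$ be the kernel of $\Phi_c\to V$.

The group $K_1/K_0$ is finitely generated and consists of torsion elements of $\Phi/K$, so it is finite. The quotient $\Phi_c/K_1$ is torsion-free, so we can write $\Phi_c=K_1\oplus L$.

A basis of $L$ has linearly independent images in $(\Phi/K)\otimes\mathbb Q$, and hence in $V$. Consequently, the $L$-component of $\gamma$ has norm $O(\|z\|)$. Modulo $K_0$, its $K_1$-component can be replaced by one of finitely many fixed representatives.

The resulting vector differs from $\gamma$ by an element of $K$ and is still supported on heights $1,\ldots,c$. By Claim 8.1, its norm is polynomial in $\ell$. This proves the Carry Lemma. ∎

## 9. Conclusions

The geodesic length problem can be NP-complete in a polycyclic group, even in a metabelian one. In abelian-by-cyclic groups it is polynomial for every generating set. Assuming $\mathrm P\ne\mathrm{NP}$, Corollary 2.3 also gives a characterization: a polycyclic group $G$ is virtually nilpotent exactly when the problem is in P for every generating set of $G\times G$.

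We do not obtain a classification of all polycyclic groups. Corollary 2.4 leaves the case where $\rho\ge2$ and each $\rho_i$ equals $0$ or $\rho$. This includes the extension of the ring of integers of a number field by a free abelian group of units of rank at least two, closely related to the platforms proposed by Eick and Kahrobaei [7]. In these groups, an element that advances the tape also moves every possible accumulator. Extensions of the Heisenberg group by a hyperbolic automorphism are not covered either, since the labels of a walk no longer commute.

Finally, our hard generating sets are constructed for the reduction. The example $\Gamma\times\Gamma$ shows that the choice of generators matters. We do not know whether some polycyclic group has an NP-complete geodesic length problem for every generating set. Myasnikov, Shpilrain and Ushakov [10] discuss the role of geodesic length in group-based cryptography; our worst-case result makes no claim about the instances used there.

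## References

[1] V. Diekert and J. Laun. On computing geodesics in Baumslag–Solitar groups. *Internat. J. Algebra Comput.* 21, 2011.

[2] C. Droms, J. Lewin and H. Servatius. The length of elements in free solvable groups. *Proc. Amer. Math. Soc.* 119, 1993.

[3] M. Elder. A linear-time algorithm to compute geodesics in solvable Baumslag–Solitar groups. *Illinois J. Math.* 54, 2010.

[4] C. Frougny. Representations of numbers and finite automata. *Math. Systems Theory* 25, 1992.

[5] B. Gavish and S. C. Graves. The travelling salesman problem and related problems. Working paper, MIT Operations Research Center, 1978.

[6] J. Gryak and D. Kahrobaei. The status of polycyclic group-based cryptography: a survey and open problems. *Groups Complex. Cryptol.* 8, 2016.

[7] B. Eick and D. Kahrobaei. Polycyclic groups: a new platform for cryptology? arXiv:math/0411077, 2004.

[8] R. M. Karp. Reducibility among combinatorial problems. In *Complexity of Computer Computations*, Plenum, 1972.

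[9] M. Lohrey and B. Steinberg. Submonoids and rational subsets of groups with infinitely many ends. *J. Algebra* 324, 2010.

[10] A. Myasnikov, V. Shpilrain and A. Ushakov. *Non-commutative Cryptography and Complexity of Group-theoretic Problems*. American Mathematical Society, 2011.

[11] A. Myasnikov, V. Roman'kov, A. Ushakov and A. Vershik. The word and geodesic problems in free solvable groups. *Trans. Amer. Math. Soc.* 362, 2010.

[12] A. Nikolaev and A. Ushakov. Subset sum problem in polycyclic groups. *J. Symbolic Comput.* 84, 2018.

[13] W. Parry. Growth series of some wreath products. *Trans. Amer. Math. Soc.* 331, 1992.

[14] D. J. S. Robinson. *A Course in the Theory of Groups*, second edition. Springer, 1996.

[15] D. Segal. *Polycyclic Groups*. Cambridge University Press, 1983.
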